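\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\eff{{\rm eff}}
\def\p{\partial}

\title[Generalized hydrodynamics with inhomogeneous interactions]{Global solutions and conservation of entropy for generalized hydrodynamics with inhomogeneous interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized hydrodynamics of the repulsive Lieb--Liniger gas when the coupling and the external potential depend on space and time. The force on a quasi-particle is then a nonlinear function of the state at the same point, and the change of coordinates that solves the force-free equation no longer applies. We prove that every compactly supported initial state, of any size, has a global weak solution. We also prove that no weak solution produces entropy: each one is transported by a unique flow, along which the occupation function is constant. Thus inhomogeneous interactions create no shocks, and zero-entropy states keep zero entropy. Local existence and the conservation of entropy hold more generally for the Doyon--Yoshimura equation with any smooth bare energy that is strongly convex in the rapidity.
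\end{abstract}

\maketitle

\section{Introduction}

We consider the equation of generalized hydrodynamics (GHD) for a one-dimensional Bose gas with coupling $c(t,y)>0$ in a potential $V(t,y)$. The unknown $\varrho_t(y,\lambda)\ge0$ is $2\pi$ times the density of quasi-particles with position $y$ and rapidity $\lambda$. Let $T_c(\lambda)=c/(\pi(c^2+\lambda^2))$. At fixed $(t,y)$, one associates with a function $g$ of the rapidity the solution $g^\eff$ of
\[
g^\eff(\lambda)+\int T_c(\lambda-\mu)\big(g^\eff(\lambda)-g^\eff(\mu)\big)\varrho(\mu)\,d\mu=g(\lambda).
\]
In units where the bare energy is $\lambda^2/2+V$, the equation reads
\begin{equation}\label{LL}
\begin{gathered}
\p_t\varrho+\p_y(u\varrho)+\p_\lambda(F\varrho)=0,\\
u=\lambda^\eff,\qquad F=-\p_yV+\p_tc\,f^\eff+\p_yc\,\Lambda^\eff,
\end{gathered}
\end{equation}
where $f=c^{-1}(\lambda T_c)*\varrho$ and $\Lambda=c^{-1}(\lambda T_c)*(u\varrho)$. All convolutions are in the rapidity. The force-free equation was found in \cite{CDY,BCDF} and external fields were added in \cite{DY}. The terms in $\p_tc$ and $\p_yc$ are due to Bastianello, Alba and Caux \cite{BAC}. They model experiments in which the transverse confinement of the gas is modulated.

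The occupation function $n=\varrho/(1+T_c*\varrho)$ takes values in $[0,1]$. For smooth solutions it is constant along characteristics, so the Yang--Yang entropy
\begin{equation}\label{YY}
-\frac1{2\pi}\iint(1+T_c*\varrho)\big(n\log n+(1-n)\log(1-n)\big)\,dy\,d\lambda
\end{equation}
is conserved. In ordinary gas dynamics, shocks destroy the corresponding conservation law. GHD is expected to have no shocks \cite{DDKY}, even for the discontinuous states with $n\in\{0,1\}$ that describe zero temperature.

For constant $c$ and $V=0$, H\"ubner and Doyon \cite{HD} proved existence, uniqueness, propagation of regularity and conservation of entropy. Aggarwal and Nicoletti \cite{AN} solved the force-free equation of the Toda lattice. Both works use coordinates in which the motion is free, as in \cite{DSY}. The extension to forces is raised in the conclusion of \cite{HD}. The Hamiltonian structure with forces is built in \cite{BCD}, where the Cauchy problem is left aside. To our knowledge, no global existence result is known for \eqref{LL} with a position-dependent coupling, and it is not known whether such a coupling can produce entropy.

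We settle these two questions for compactly supported data (Theorem~\ref{main}). For every compactly supported measurable $n_0$ with values in $[0,1]$, equation \eqref{LL} has a global weak solution. Moreover \emph{every} weak solution is transported by a unique flow and conserves \eqref{YY}. No entropy condition and no smallness are assumed. We obtain uniqueness of the solution itself only when a Lipschitz solution exists. We do not claim propagation of smoothness, and we do not treat the unbounded rapidity tails of thermal states.

There are three difficulties. First, $F$ is quadratic in the rapidities, which might therefore blow up. We prevent this with a barrier that depends on the energy located on one side of the particle. Invariant regions depending on the integrated energy were used for gas dynamics by Tsuge \cite{Ts}. Second, $F$ is not weakly continuous in $\varrho$. We obtain compactness from the div--curl lemma \cite{Mu,Ta} and the monotonicity of the effective velocity.

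The third difficulty is the main one. The field $(u,F)$ is a priori only bounded in $y$, so the theory of \cite{DL,Am} does not apply. However, the dangerous part of $\p_yF$ can be expressed through the derivative of the state along the trajectory, much as in the field representation of Glassey and Strauss \cite{GS}. The resulting differential form need not be exact. We integrate it across dyadic scales, in the manner of the sewing lemma \cite{Gu,FP}, and this leaves an error that is quadratic in the rapidity averages of the fluctuations. An interaction functional of the type used in \cite{GP} bounds these averages in terms of the same error. The two estimates close with a logarithmic loss, which is small enough for an Osgood argument. That argument uses maximal functions as in \cite{CDL} and different scales for position and rapidity as in \cite{BBC}. For Newton's equation, the gain obtained by integrating a rough force along trajectories appears in \cite{CJ}.

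Section~\ref{sec:eff} collects the properties of the map $g\mapsto g^\eff$. Section~\ref{sec:ex} introduces GHD with a general bare energy and constructs local solutions. Section~\ref{sec:flow} proves the existence and uniqueness of the flow of a weak solution. Section~\ref{sec:LL} reduces \eqref{LL} to this framework, bounds the rapidities and concludes. Two computations are postponed to the appendix.

\section{The effective velocity}\label{sec:eff}

We fix a compact interval $I$ and a kernel $T$ such that
\begin{equation}
T\in C^\infty(\R)\text{ is even, positive, nonincreasing on }\R_+,\text{ and }\textstyle\int T\le1.\tag{$\mathbf A_1$}\label{A1}
\end{equation}
Densities on $I$ are extended by zero. For $0\le\rho\in L^1(I)$ we set $\sigma=1+T*\rho$ and
\[
\cL_\rho g(\theta)=\int T(\theta-\alpha)(g(\theta)-g(\alpha))\rho(\alpha)\,d\alpha .
\]
We define $g^\eff=(1+\cL_\rho)^{-1}g$, that is,
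\begin{equation}\label{eff}
\sigma g^\eff=g+T*(\rho g^\eff).
\end{equation}
The monotonicity in the next lemma was observed in \cite{DYC}.

\begin{lemma}\label{lem:eff}
(i) We have $1^\eff=1$, and $g^\eff(\theta)\ge0$ if $g\ge0$ on $\{\theta\}\cup\operatorname{supp}\rho$. The map $g\mapsto g^\eff$ is a self-adjoint contraction of $L^2(\rho)$. Replacing $\rho$ by $\rho'$ changes $g^\eff$ by at most $2\|T\|_\infty\|g\|_\infty\|\rho-\rho'\|_{L^1}$.

(ii) If $g\in C^1(I)$ and $g'\ge\kappa>0$, then $(g^\eff)'\ge\kappa/\sigma$.
\end{lemma}

\begin{proof}
The map $f\mapsto(g+T*(\rho f))/\sigma$ is a strict contraction of $C(I)$. Iterating it from $0$ gives existence and positivity. The operator $\cL_\rho$ is symmetric and nonnegative on $L^2(\rho)$, and the last claim of (i) is the resolvent identity. For (ii), $f=g^\eff$ satisfies
\[
\sigma f'(\theta)=g'(\theta)+\int T'(\theta-\alpha)(f(\alpha)-f(\theta))\rho(\alpha)\,d\alpha .
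\]
If $f$ is nondecreasing, the integrand is nonnegative, so $f'\ge\kappa/\sigma$. Now replace $\rho$ by $s\rho$ with $s\in[0,1]$. Then $f$ is continuous in $s$ with values in $C^1(I)$. The set of $s$ for which $f'\ge0$ is therefore closed and open, and it contains $0$.
\end{proof}

Let $\cN$ be the set of measurable $n:I\to[0,1]$. By \eqref{A1}, the operator $Tn:g\mapsto T*(ng)$ has norm less than $1$ on $C(I)$, uniformly in $n\in\cN$. Put $\sigma[n]=(1-Tn)^{-1}1$. Then $n\mapsto\rho=n\sigma[n]$ is a bijection from $\cN$ onto the convex set $\{0\le\rho\le1+T*\rho\}$, and $1\le\sigma[n]\le C$. We write $g^\eff[n]$ accordingly, and we denote by $\cT[n](\theta,\alpha)$ the kernel of $(1-Tn)^{-1}T$.

We measure functions on $I$ with the weak norm $\|w\|_*=\|w1_I\|_{H^{-1}(\R)}$. It satisfies
\[
\Big|\int\phi w\Big|+\|\phi w\|_*\le C\|\phi\|_{C^1(I)}\|w\|_*.
\]
A map on $\cN$ is called \emph{regular} if, for every $k$, it is bounded and Lipschitz from $(\cN,\|\cdot\|_*)$ to $C^k$.

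\begin{lemma}\label{lem:reg}
For smooth $g$, the maps $\sigma$, $\cT$ and $g^\eff$ are regular. For $n,m\in\cN$, $f=g^\eff[n]$ and $w=\sigma[n](n-m)$, we have
\begin{equation}\label{id}
f(\theta)-g^\eff[m](\theta)=\frac1{\sigma[m](\theta)}\int\cT[m](\theta,\alpha)\big(f(\alpha)-f(\theta)\big)w(\alpha)\,d\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Derivatives of $\cT[n]$ fall on the two outer factors of its Neumann series, so $\cT[n]$ is bounded in every $C^k(I^2)$. The identity $\cT[n]-\cT[m]=\cT[m](n-m)\cT[n]$ gives the Lipschitz bound. Since $\sigma[n]g^\eff[n]=g+\cT[n](ng)$, the other two maps are regular as well. The resolvent identity also gives
\[
\sigma[n]f=\sigma[m]g^\eff[m]+\cT[m](wf),\qquad\sigma[n]=\sigma[m]+\cT[m]w .
\]
Subtracting $f$ times the second equality from the first yields \eqref{id}.
\end{proof}

The following coercivity estimate is proved in Appendix~\ref{app}.

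\begin{lemma}\label{lem:coer}
Consider a family of functions $v$ that is bounded in every $C^k(I)$ and satisfies $v'\ge\kappa>0$. There exist $\nu\ge1$ and $c_0>0$ such that, for all $v$ in the family and all $w\in L^\infty(I)$,
\[
\iint e^{-\nu|\alpha-\theta|}\,\frac{v(\alpha)-v(\theta)}{\alpha-\theta}\,w(\theta)w(\alpha)\,d\theta\,d\alpha\ge c_0\|w\|_*^2 .
\]
\end{lemma}

\section{GHD with a general bare energy}\label{sec:ex}

\subsection{Framework and assumptions}

Besides \eqref{A1}, we are given a bare energy $E(t,x,\theta)$ such that
\begin{equation}
E\in C^\infty(\R_+\times\R^2),\qquad\p_\theta^2E>0.\tag{$\mathbf A_2$}\label{A2}
\end{equation}
The equation of Doyon and Yoshimura \cite{DY} is
\begin{equation}\label{GHD}
\p_t\rho+\p_x(v\rho)+\p_\theta(a\rho)=0,\qquad v=(\p_\theta E)^\eff,\quad a=-(\p_xE)^\eff .
\end{equation}

\begin{definition}\label{def}
A \emph{state} is a bounded, compactly supported function $\rho$ on $\R^2$ such that $0\le\rho\le\sigma=1+T*\rho$. A \emph{weak solution} on a compact time interval is a weakly continuous family of states, supported in a fixed compact set, that satisfies \eqref{GHD} in distributions.
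\end{definition}

On bounded sets, $\sigma$, $v$ and $a$ are bounded together with all their $\theta$-derivatives, and $\p_\theta v$ is bounded below. They are only measurable in $(t,x)$. Lipschitz test functions are allowed in \eqref{GHD}, by mollification. Convolving \eqref{GHD} with $T$ and using \eqref{eff}, we get
\begin{equation}\label{sig}
\p_t\sigma+\p_x(v\sigma)+\p_\theta(a\sigma)=0 .
\end{equation}

\subsection{Local existence}

\begin{theorem}\label{thm:loc}
Assume \eqref{A1} and \eqref{A2}, and let $R,t_*>0$. There is $\tau_*>0$ such that, for each $t_0\le t_*$, every state supported in $[-R,R]^2$ is the initial value of a weak solution on $[t_0,t_0+\tau_*]$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the scheme.} Let $I=[-R-4,R+4]$. Let $A=1+5\sup|\nabla_{x,\theta}E|$, where the supremum is over $[0,t_*+1]\times[-R-5,R+5]^2$. Put $\tau_*=1/A$, $\ell=1/N$ and $\tau=\ell/A$. We take $x\in\ell\mathbb Z$ and keep $\theta$ continuous. Let $\rho^0$ be the average of the initial state over the cells in $x$. By convexity it satisfies $0\le\rho^0\le1+T*\rho^0$.

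Denote by $\Delta_x,\Delta_\theta$ the centered difference quotients with shifts $\pm\ell$. Given $\rho^k$, define $v^k=(\Delta_\theta E)^\eff$ and $a^k=-(\Delta_xE)^\eff$ at time $t_0+k\tau$. For $k<N$, set
\begin{equation}\label{scheme}
\rho^{k+1}(z)=\sum_e(p^k_e\rho^k)(z-e),\qquad e\in\{0,(\pm\ell,0),(0,\pm\ell)\},
\end{equation}
with
\[
p^k_0=\frac15,\qquad p^k_{(\pm\ell,0)}=\frac15\pm\frac{v^k}{2A},\qquad p^k_{(0,\pm\ell)}=\frac15\pm\frac{a^k}{2A}.
\]
The supports stay in $[-R-2,R+2]^2$. The weights add up to $1$, and they are at least $1/10$ on $I^2$ by Lemma~\ref{lem:eff}.

Since $\Delta_x\Delta_\theta E=\Delta_\theta\Delta_xE$, identity \eqref{eff} shows that $\sigma^k=1+T*\rho^k$ also satisfies \eqref{scheme}. Hence $n^{k+1}(z)$ is a convex combination of the five values $n^k(z-e)$, and $0\le n^k\le1$ for all $k$. The integral of $\sigma^k(n^k)^2$ decreases at each step by the integral of
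\[
\sum_e(p_e^k\sigma^k)(z-e)\big(n^k(z-e)-n^{k+1}(z)\big)^2\ge\frac1{20}\big(n^k(z+(\ell,0))-n^k(z)\big)^2 .
\]
From now on, the superscript $\ell$ denotes piecewise constant interpolation in $(t,x)$. Summing over $k$ gives
\begin{equation}\label{diss}
\|n^\ell(t,x+\ell,\theta)-n^\ell(t,x,\theta)\|_{L^2_{t,x,\theta}}^2\le C\ell .
\end{equation}

\textbf{Step 2: compactness.} For smooth $\phi(\theta)$, put $q=\int\phi\rho^\ell d\theta$ and $j=\int\phi v^\ell\rho^\ell d\theta$. By \eqref{diss} and Lemma~\ref{lem:reg}, their increments under $x\mapsto x+\ell$ tend to $0$ in $L^2$. The scheme gives
\[
q(t+\tau,x)-q(t,x)=\tfrac15\big(q(t,x+\ell)-2q(t,x)+q(t,x-\ell)\big)-\tau\Delta_xj+O(\ell).
\]
Therefore $\p_tq+\p_xj=\p_tr_1+\p_xr_2+r_3$, with $r_1,r_2\to0$ in $L^2$ and $r_3$ bounded. In particular $\p_tq+\p_xj$ is precompact in $H^{-1}_{\rm loc}$. By \eqref{eff}, the same holds with $\sigma^\ell$ in place of $\rho^\ell$, for $\phi$ supported in $I$.

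Pass to a subsequence along which $\rho^\ell$, $\sigma^\ell$, $v^\ell\rho^\ell$ and $v^\ell\sigma^\ell$ converge weakly-$*$. Call the limits $\rho$, $\sigma$, $j_\rho$ and $j_\sigma$. We have $0\le\rho\le\sigma=1+T*\rho$. The div--curl lemma \cite{Mu,Ta} states that, for two bounded pairs $(q,j)$ and $(q',j')$ whose divergences are precompact in $H^{-1}_{\rm loc}$, the expression $qj'-jq'$ passes to the weak limit. Since tensor products of test functions are dense, we obtain for $\mu,\mu'\in\{\rho,\sigma\}$
\[
\mu^\ell(\theta)\mu'^\ell(\alpha)\big(v^\ell(\alpha)-v^\ell(\theta)\big)\rightharpoonup\mu(\theta)j_{\mu'}(\alpha)-j_\mu(\theta)\mu'(\alpha),
\]
weakly-$*$ in the variables $(t,x,\theta,\alpha)$. Set $n=\rho/\sigma$ and $w^\ell=\rho^\ell-n\sigma^\ell$. Because $\rho-n\sigma=0$, combining the four limits gives
\[
w^\ell(\theta)w^\ell(\alpha)\big(v^\ell(\alpha)-v^\ell(\theta)\big)\rightharpoonup0 .
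\]
We may test this against $e^{-\nu|\alpha-\theta|}/(\alpha-\theta)$, since the region $|\alpha-\theta|<\varepsilon$ contributes $O(\varepsilon)$ uniformly in $\ell$. Lemma~\ref{lem:coer} then shows that $\|w^\ell\|_*\to0$ in $L^2_{t,x}$.

Now $n^\ell-n=w^\ell/\sigma^\ell$. By Lemma~\ref{lem:reg}, $v^\ell$ and $a^\ell$ converge in $L^2_{t,x}(C(I))$ to the fields associated with $\rho$. Summing \eqref{scheme} by parts against a test function, we conclude that $\rho$ solves \eqref{GHD} with the given initial value. The equation provides a weakly continuous representative.
\end{proof}

\section{The flow of a weak solution}\label{sec:flow}

In this section we assume \eqref{A1} and \eqref{A2} and fix an arbitrary weak solution on $[0,t_*]$. We choose $I$ so that the supports lie in a compact subset $S$ of the interior of $Q=I^2$. We replace $E(t,x,\theta)$ by $E(t,\zeta(x),\theta)$, where $\zeta$ is smooth, is the identity near $I$ and is constant near $\pm\infty$. This does not change the equation, and it makes all bounds uniform in $x\in\R$. Constants $C$ depend only on $T$, $E$, $I$ and $t_*$. We often omit the time variable, and we write
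\[
D=\p_t+v(t,x,\theta)\p_x .
\]

\subsection{Preliminary results}

We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a nonnegative, weakly continuous solution with finite mass of a continuity equation with a bounded Borel field is the family of time marginals of a measure on the integral curves of that field.

We need it for $\sigma-\rho$ as well as for $\rho$, so we truncate. Take smooth compactly supported functions $\hat E$ and $\hat T\ge0$ with $\hat E=E$ near $Q$ and $\hat T=T$ on $I-I$. Define
\[
\hat\sigma=1_\Omega+\hat T*\rho,\qquad\hat\sigma\hat v=\p_\theta\hat E+\hat T*(v\rho),\qquad\hat\sigma\hat a=-\p_x\hat E+\hat T*(a\rho),
\]
where $\Omega$ is a square containing $Q$ and all the supports. Set $\hat v=\hat a=0$ outside $\Omega$. These functions agree with $\sigma,v,a$ on $Q$. Both $\rho$ and $\hat\sigma-\rho\ge0$ solve the continuity equation with field $(\hat v,\hat a)$. Let $\eta$ and $\eta'$ be the corresponding measures on curves. Note that $\eta$-almost every curve stays in $S$.

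We shall meet countably many Lipschitz maps of $(t,x)$ with values in $H^{-1}(\R)$ or $H^2(I)$. By Rademacher's theorem for Hilbert-valued maps, they are differentiable outside a null set $\mathcal Z$. We include in $\mathcal Z$ the exceptional sets of all almost-everywhere statements in $(t,x)$. An absolutely continuous curve $p=(x_p,\theta_p)$ is called \emph{admissible} if, at almost every time at which it lies in $Q$, we have $\dot p=(v,a)(t,p)$ and $(t,x_p)\notin\mathcal Z$. The chain rule holds along every admissible curve in $Q$. Since the marginals are bounded, $(\eta+\eta')$-almost every curve is admissible.

Let $\beta$ be Lipschitz in $(t,x)$ with values in $H^2(I)$. By \eqref{sig},
\[
\p_t(\sigma\beta)+\p_x(v\sigma\beta)=\sigma D\beta-\beta\,\p_\theta(a\sigma).
\]
We integrate this in $x$ and apply the chain rule to the primitive of $\sigma\beta$. For admissible curves $p,q$ in $Q$, we obtain
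\begin{equation}\label{seg}
\begin{aligned}
\frac d{dt}\int_{x_p}^{x_q}(\sigma\beta)(y,\theta_p)\,dy={}&\int_{x_p}^{x_q}\big[\sigma D\beta+\dot\theta_p\,\p_\theta(\sigma\beta)-\beta\,\p_\theta(a\sigma)\big](y,\theta_p)\,dy\\
&+(\sigma\beta)(x_q,\theta_p)\big(\dot x_q-v(x_q,\theta_p)\big).
\end{aligned}
\end{equation}
The same formula holds with $x_q$ replaced by almost any constant. In particular, the function $Z_p(t,x)=\int_{x_p}^x\sigma(t,y,\theta_p)\,dy$ satisfies
\begin{equation}\label{Z}
\begin{gathered}
|\p_tZ_p+v(x,\theta_p)\p_xZ_p|\le C|x-x_p|,\\
\Big|\frac d{dt}Z_p(t,x_q)\Big|\le C\big(|x_q-x_p|+|\theta_q-\theta_p|\big).
\end{gathered}
\end{equation}

For $j\ge1$ we regularize $n$ at scale $2^{-j}$ by setting
\[
m_j(x,\theta)=2^j\int_{-\infty}^x\exp\Big(-2^j\int_{x'}^x\sigma(y,\theta)\,dy\Big)\rho(x',\theta)\,dx' .
\]
Then $m_j(t,x,\cdot)\in\cN$, and
\[
w_j:=\sigma(n-m_j)=2^{-j}\p_xm_j .
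\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:m}
We have $\|\p_tm_j+v\,\p_xm_j\|_*\le C$. In particular $m_j$ is Lipschitz in $(t,x)$ with values in $H^{-1}$.
\end{lemma}

Introduce the following functions of $(t,x)$:
\begin{gather*}
\omega_j=\|w_j\|_*,\qquad d_j=\|m_{j+1}-m_j\|_*,\qquad B_J=1+\sum_{j<J}d_j,\\
G_J=J+2^J\omega_J^2+\sum_{j<J}2^jd_j(\omega_j+\omega_{j+1}).
\end{gather*}
They satisfy $\omega_j\le C$, $\|n-m_j\|_*\le C\omega_j$, $d_j\le C(\omega_j+\omega_{j+1})$ and $B_J\le CJ\le CG_J$.

\subsection{The corrector}

Let $k[n](\theta,\alpha)$ be a regular kernel. It may also depend on $(t,x)$, in a bounded and Lipschitz way. We write
\[
\langle k,w\rangle(\theta)=\int k(\theta,\alpha)w(\alpha)\,d\alpha .
\]
Inside such a bracket, $D$ always uses the velocity $v(\theta)$ of the first variable. Thus Lemma~\ref{lem:m} reads
\begin{equation}\label{Dm}
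\big\|Dm_j-2^j\big(v(\theta)-v(\cdot)\big)w_j\big\|_*\le C .
\end{equation}
The next lemma shows that $\langle k[m_J],Dm_J\rangle$ is a derivative along trajectories, up to a quadratic error.

\begin{lemma}\label{lem:cor}
The function $\beta=\sum_{j<J}\langle k[m_j],m_{j+1}-m_j\rangle$ is Lipschitz in $(t,x)$ with values in $H^2(I)$, and
\[
|\beta|+|\p_\theta\beta|\le CB_J,\qquad|\p_x\beta|\le C2^J,\qquad\big|D\beta-\langle k[m_J],Dm_J\rangle\big|\le CG_J .
\]
\end{lemma}

\begin{proof}
The Lipschitz property and the first two bounds follow from the regularity of $k$ and Lemma~\ref{lem:m}. Put $k_j=k[m_j]$. Summation by parts gives
\begin{align*}
D\beta={}&\langle k_J,Dm_J\rangle-\langle k_1,Dm_1\rangle\\
&+\sum_{j<J}\Big(\langle Dk_j,m_{j+1}-m_j\rangle-\langle k_{j+1}-k_j,Dm_{j+1}\rangle\Big).
\end{align*}
By \eqref{Dm}, $\|Dm_j\|_*\le C(1+2^j\omega_j)$. The Lipschitz property of $k$ gives the same bound for $\|Dk_j(\theta,\cdot)\|_{H^1(I)}$. So the $j$-th term of the sum is at most $Cd_j(1+2^j\omega_j+2^j\omega_{j+1})$.
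\end{proof}

We now compare the forces along two curves. Fix $J$ and put $h=2^{-J}$. For two curves $p,q$ and a function $f(t,x)\ge0$, set
\[
\xi=\theta_q-\theta_p,\qquad\Sigma(f)=\Big|\int_{x_p}^{x_q}f(t,y)\,dy\Big|+hf(t,x_p)+hf(t,x_q).
\]

\begin{proposition}\label{prop:two}
There is a Lipschitz function $\Gamma_J(t,x,x',\theta)$ with the following property. For any admissible curves $p,q$, as long as they lie in $Q$, the quantity $\Gamma=\Gamma_J(t,x_p,x_q,\theta_p)$ satisfies
\[
|\Gamma|\le C\,\Sigma(B_J),\qquad|\dot\xi-\dot\Gamma|\le CB_J(t,x_q)|\xi|+C\,\Sigma(G_J)\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Write $v[m]$ and $a[m]$ for the fields associated with $m\in\cN$. By Lemmas~\ref{lem:eff} and \ref{lem:reg}, the kernel
\[
r[m](\theta,\alpha)=\frac{a[m](\alpha)-a[m](\theta)}{v[m](\alpha)-v[m](\theta)}
\]
is regular. Hence so are
\[
k^1=-\frac{\cT(\theta,\alpha)\,r(\theta,\alpha)}{\sigma(\theta)},\qquad k^2=k^1\,\frac{\sigma(\alpha)}{\sigma(\theta)},
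\]
where all factors are evaluated at $m$. Let $\beta^1,\beta^2$ be the functions that Lemma~\ref{lem:cor} associates with $k^1,k^2$. Put $m=m_J$ and $w=w_J$.

By \eqref{id},
\[
a-a[m]=\frac1{\sigma[m](\theta)}\int\cT[m]\,r[n]\,\big(v(\alpha)-v(\theta)\big)w(\alpha)\,d\alpha .
\]
Replacing $r[n]$ by $r[m]$ costs $O(\omega_J^2)$. Then \eqref{Dm} and Lemma~\ref{lem:cor} give
\begin{equation}\label{a1}
a-a[m]=h\langle k^1[m],Dm\rangle+O(h+\omega_J^2)=hD\beta^1+O(hG_J).
\end{equation}

Next, apply \eqref{id} to the values of $m$ at two nearby points and let the points merge. The dependence of $E$ on $x$ contributes a bounded term, and we find
\[
\p_x(a[m])=O(1)+\frac1{h\,\sigma[m](\theta)}\int\cT[m]\,r[m]\,\big(v[m](\alpha)-v[m](\theta)\big)\sigma[m](\alpha)w(\alpha)\,d\alpha .
\]
Replacing $v[m]$ by $v$, and $1/\sigma[m](\theta)$ by $\sigma(\theta)/\sigma[m](\theta)^2$, costs $O(\omega_J^2/h)$. Therefore
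\begin{equation}\label{a2}
\p_x(a[m])=\sigma\langle k^2[m],Dm\rangle+O(1+\omega_J^2/h)=\sigma D\beta^2+O(G_J).
\end{equation}

We have $\dot\xi=a(x_q,\theta_p)-a(x_p,\theta_p)+O(|\xi|)$. By \eqref{a1} and \eqref{a2},
\[
\dot\xi=\int_{x_p}^{x_q}(\sigma D\beta^2)(y,\theta_p)\,dy+hD\beta^1(x_q,\theta_p)-hD\beta^1(x_p,\theta_p)+O\big(|\xi|+\Sigma(G_J)\big).
\]
We choose
\[
\Gamma=\int_{x_p}^{x_q}(\sigma\beta^2)(y,\theta_p)\,dy+h\beta^1(x_q,\theta_p)-h\beta^1(x_p,\theta_p).
\]
We differentiate the integral by \eqref{seg} and the other two terms by the chain rule. This produces the three main terms of $\dot\xi$. The remaining terms are $O(\Sigma(B_J)+B_J(t,x_q)|\xi|)$, because $|\dot x_q-v(x_q,\theta_p)|\le C|\xi|$ and $h|\p_x\beta^1|\le C$.
\end{proof}

\subsection{Regularity of the rapidity averages}

\begin{proposition}\label{prop:avg}
The numbers $M_j=2^j\int_0^{t_*}\!\int_\R\omega_j^2\,dx\,dt$ satisfy $M_j\le Cj$.
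\end{proposition}

\begin{proof}
Each $M_j$ is finite, since $w_j$ is bounded and decays exponentially outside $I$. Fix $J$, and put $h=2^{-J}$ and $K=\max(1,\max_{j\le J}M_j/j)$. In $L^1([0,t_*]\times I)$ we have
\begin{equation}\label{BG}
\|B_J\|_1\le C+C\sum_{j\le J}(2^{-j}M_j)^{1/2}\le C\sqrt K,\qquad\|G_J\|_1\le CKJ^2 .
\end{equation}
We shall prove that $M_J\le C\sqrt K\,J$, with $C$ independent of $J$. Applied at every level $j\le J$, this gives $K\le C\sqrt K$, and the proposition follows.

\textbf{Step 1: the functional.} Let $\delta=\sqrt K\,Jh$ and
\[
s(\xi)=\frac{\xi}{\xi^2+\delta^2}\,e^{-\nu|\xi|},
\]
with $\nu$ given by Lemma~\ref{lem:coer}. Then
\begin{equation}\label{s}
\|s\|_{L^1}+\|\xi s'\|_{L^1}\le CJ,\qquad\|s'\|_{L^1}\le C/\delta,\qquad\|(\xi s)'\|_{L^1}\le C .
\end{equation}
For $\varepsilon\in(0,1)$, let $\psi(z)=\min(z_+/\varepsilon,1)e^{-z}$ and $\psi_p(t,x)=\psi(Z_p(t,x)/h)$. Since $|Z_p|\ge|x-x_p|$,
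\[
h^{-1}|\psi_p|+|\p_x\psi_p|\le C\,\cK(x-x_p),\qquad\cK(y)=\frac{1_{|y|\le\varepsilon h}}{\varepsilon h}+\frac{e^{-|y|/h}}h .
\]
Put $\cK_2=\cK*\cK$. Both $\cK$ and $\cK_2$ have mass at most $C$ and first absolute moment at most $Ch$, uniformly in $\varepsilon$. Consequently, for $f\ge0$,
\begin{equation}\label{K}
\iint_{I^2}\cK_2(x_p-x_q)\,\Sigma(f)\,dx_p\,dx_q\le Ch\int_If\,dx .
\end{equation}
With $\Gamma$ as in Proposition~\ref{prop:two}, we define
\[
\mathcal E_{pq}=\int\psi_p\,\p_x\psi_q\,dx,\qquad\mathcal A(t)=\frac1h\iint\mathcal E_{pq}\,s(\xi-\Gamma)\,\eta(dp)\,\eta(dq).
\]
In all upper bounds below, we dominate the time marginal of $\eta\otimes\eta$ by a multiple of Lebesgue measure on $Q^2$. We then integrate first in $\theta_q$, on which $\Gamma$ does not depend. For instance, $|\mathcal E_{pq}|\le Ch\,\cK_2(x_p-x_q)$ and \eqref{s} give $|\mathcal A|\le CJ$.

\textbf{Step 2: the errors.} By \eqref{Z},
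\begin{align*}
\dot{\mathcal E}_{pq}&=\int\big(\p_t\psi_p\,\p_x\psi_q-\p_x\psi_p\,\p_t\psi_q\big)\,dx=P_{pq}+R_{pq},\\
P_{pq}&=\int\big(v(x,\theta_q)-v(x,\theta_p)\big)\p_x\psi_p\,\p_x\psi_q\,dx,\\
|R_{pq}|&\le C\int\big(|x-x_p|+|x-x_q|\big)\cK(x-x_p)\cK(x-x_q)\,dx .
\end{align*}
Thus $\mathcal A(t_*)-\mathcal A(0)$ is the integral, with respect to $h^{-1}dt\,\eta(dp)\,\eta(dq)$, of
\[
P_{pq}\,s(\xi)+R_{pq}\,s(\xi-\Gamma)+P_{pq}\big(s(\xi-\Gamma)-s(\xi)\big)+\mathcal E_{pq}\,s'(\xi-\Gamma)(\dot\xi-\dot\Gamma).
\]
The second term contributes at most $CJ$.

For the third term, $|P_{pq}|\le C|\xi|\,\cK_2(x_p-x_q)$. Moreover \eqref{s} gives
\[
\int|\xi|\,|s(\xi-\Gamma)-s(\xi)|\,d\xi\le|\Gamma|\big(\|(\xi s)'\|_{L^1}+\|s\|_{L^1}\big)\le CJ|\Gamma| .
\]
By \eqref{K}, this term contributes at most $CJ\|B_J\|_1$.

For the fourth term, we use $|\Gamma|\le CJ(|x_p-x_q|+h)$ and $\delta\ge Jh$ to get
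\[
\int|\xi|\,|s'(\xi-\Gamma)|\,d\xi\le CJ+\frac{C|\Gamma|}\delta\le CJ\Big(1+\frac{|x_p-x_q|}h\Big).
\]
By Proposition~\ref{prop:two}, \eqref{s} and \eqref{K}, this term contributes at most $CJ\|B_J\|_1+C(h/\delta)\|G_J\|_1$.

In view of \eqref{BG}, the three errors together are at most $C\sqrt K\,J$.

\textbf{Step 3: the main term.} The first term contributes
\begin{equation}\label{mainterm}
\frac1h\int_0^{t_*}\!\!\int_\R\iint\big(v(\alpha)-v(\theta)\big)s(\alpha-\theta)\,w^\varepsilon(\theta)w^\varepsilon(\alpha)\,d\theta\,d\alpha\,dx\,dt,
\end{equation}
where
\[
w^\varepsilon(x,\theta)=\frac{\sigma(x,\theta)}h\int\psi'\Big(\frac1h\int_{x'}^x\sigma(y,\theta)\,dy\Big)\rho(x',\theta)\,dx' .
\]
We have shown that \eqref{mainterm} is at most $C\sqrt K\,J$. As $\varepsilon\to0$, Lebesgue's differentiation theorem gives $w^\varepsilon\to\sigma(n-m_J)=w_J$ almost everywhere. Since $|w^\varepsilon|\le Ce^{-\operatorname{dist}(x,I)/h}$, the bound passes to the limit. Finally $\|\xi s-e^{-\nu|\xi|}\|_{L^1}\le\pi\delta$, so Lemma~\ref{lem:coer} bounds the limit of \eqref{mainterm} from below by $c_0M_J-C\delta/h$. As $\delta/h=\sqrt K\,J$, we conclude that $M_J\le C\sqrt K\,J$.
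\end{proof}

\subsection{The flow and the entropy}

\begin{theorem}\label{thm:flow}
Assume \eqref{A1} and \eqref{A2}, and let $\rho$ be a weak solution on $[0,t_*]$. There is a Borel family of maps $X_t$ with the following properties.

(i) For $\rho_0$-almost every $z$, $t\mapsto X_t(z)$ is an integral curve of $(v,a)$ starting from $z$. Up to a $\rho_0$-null set, it is the only such family for which $(X_t)_\#\rho_0$ has a density bounded uniformly in $t$.

(ii) For every $t$, $(X_t)_\#\rho_0=\rho_t$, and $n_t\circ X_t=n_0$ holds $\rho_0$-almost everywhere.

(iii) For every bounded Borel function $\Psi$ with $\Psi(0)=0$,
\[
\p_t\big(\sigma\Psi(n)\big)+\p_x\big(v\sigma\Psi(n)\big)+\p_\theta\big(a\sigma\Psi(n)\big)=0,
\]
and $\iint\sigma_t\Psi(n_t)\,dx\,d\theta$ does not depend on $t$.
\end{theorem}

\begin{proof}
\textbf{Step 1: an integrable majorant.} Let $\bar\omega_j$ be the Hardy--Littlewood maximal function of $\omega_j$ in $x$. Put $L_j=j\log(j+2)$ and
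\[
Y_j=2^j\bar\omega_j^2+4^j\int_{|y-x|\le2^{-j}}\omega_j^2(t,y)\,dy,\qquad Y=1+\sum_{j\ge1}\frac{Y_j}{L_j^2}.
\]
The maximal theorem in $L^2$ and Proposition~\ref{prop:avg} give $\|Y_j\|_{L^1}\le Cj$. Hence $Y$ is integrable on $[0,t_*]\times I$.

Since $|\p_xd_j|\le C2^j(\omega_j+\omega_{j+1})$, we have $d_j(t,y)\le C(\bar\omega_j+\bar\omega_{j+1})(t,x)$ whenever $|y-x|\le2^{-j}$ and $(t,x)\notin\mathcal Z$. It follows that, if $|x_p-x_q|\le2^{-J}$,
\begin{equation}\label{SG}
\Sigma(G_J)\le C2^{-J}\Big(J+\sum_{j\le J}\big(Y_j(t,x_p)+Y_j(t,x_q)\big)\Big)\le C2^{-J}L_J^2\,\gamma(t),
\end{equation}
where $\gamma(t)=Y(t,x_p)+Y(t,x_q)$. We call an admissible curve \emph{good} if $\int1_Q(p)\,Y(t,x_p)\,dt<\infty$. Almost every curve is good for $\eta+\eta'$, and more generally for any measure on integral curves whose marginals have a bounded density.

\textbf{Step 2: good curves do not branch.} Let $p,q$ be good curves such that $p$ stays in $S$ and $p(t_0)=q(t_0)$. We claim that $p=q$. Suppose that they differ at some later time; the argument for an earlier time is the same. Put $Z=Z_p(t,x_q)$, so that $|x_q-x_p|\le|Z|\le C|x_q-x_p|$. For large $J$, let $t_J>t_0$ be the first time at which $(Z,\xi)$ leaves the box
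\[
|Z|<2^{-J},\qquad|\xi|<L_J2^{-J}.
\]
The curve $q$ stays in $Q$ on $[t_0,t_J]$. For large $J$ we have $L_{J+1}\le\frac32L_J$, hence $t_{J+1}<t_J$. On $[t_{J+1},t_J]$, estimates \eqref{Z}, \eqref{SG} and Proposition~\ref{prop:two} at level $J$ give
\[
|\dot Z|\le CL_J2^{-J},\qquad|\Gamma|\le CJ2^{-J}\le\tfrac1{16}L_J2^{-J},\qquad|\dot\xi-\dot\Gamma|\le CL_J^22^{-J}\gamma .
\]
Over this interval, either $|Z|$ increases by at least $2^{-J-1}$, or $|\xi|$ increases by at least $\frac14L_J2^{-J}$. In the second case $\xi-\Gamma$ changes by at least $\frac18L_J2^{-J}$. In both cases,
\[
\int_{t_{J+1}}^{t_J}\gamma\,dt\ge\frac1{CL_J}.
\]
Since $\sum1/L_J=\infty$, this contradicts the integrability of $\gamma$.

\textbf{Step 3: conclusion.} Let $\mathcal P$ be the Borel set of good curves that stay in $S$. It carries $\eta$. By Step 2, each evaluation map $\pi_t:p\mapsto p(t)$ is injective on $\mathcal P$, so it maps Borel subsets of $\mathcal P$ to Borel sets. Set $X_t=\pi_t\circ\pi_0^{-1}$. Then $(X_t)_\#\rho_0=\rho_t$, and (i) follows from Steps 1 and 2.

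Let $A\subset\mathcal P$ be Borel. A good curve that lies in $\pi_t(A)$ at time $t$ belongs to $A$. Hence
\[
\eta(A)=\int_{\pi_t(A)}\rho_t,\qquad(\eta+\eta')(A)=\int_{\pi_t(A)}\sigma_t .
\]
So, on $\mathcal P$, the function $n_t\circ\pi_t$ is the density of $\eta$ with respect to $\eta+\eta'$. This density does not depend on $t$, which proves (ii). Finally, (ii) shows that $\sigma_t\Psi(n_t)=\rho_t\Psi(n_t)/n_t$ is the image of $\sigma_0\Psi(n_0)$ under $X_t$. This gives (iii).
\end{proof}

The relative entropy method \cite{Da} now applies to all weak solutions.

\begin{proposition}\label{prop:ws}
Let $\rho$ and $\tilde\rho$ be weak solutions on $[0,t_*]$, and assume that $\tilde n$ is Lipschitz in $(t,x,\theta)$. Then $\|n_t-\tilde n_t\|_{L^2}\le C\|n_0-\tilde n_0\|_{L^2}$, where $C$ also depends on the Lipschitz constant of $\tilde n$ and on its support.
\end{proposition}

\begin{proof}
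By \eqref{GHD} and \eqref{sig}, $\p_t\tilde n+\tilde v\,\p_x\tilde n+\tilde a\,\p_\theta\tilde n=0$ almost everywhere. By Theorem~\ref{thm:flow}, $\iint\sigma n^2$ is constant. Testing \eqref{GHD} with $\tilde n$ and \eqref{sig} with $\tilde n^2$, we get
\[
\frac d{dt}\iint\sigma(n-\tilde n)^2=-2\iint\sigma(n-\tilde n)\big[(v-\tilde v)\p_x\tilde n+(a-\tilde a)\p_\theta\tilde n\big].
\]
Lemma~\ref{lem:reg} bounds the right side by $C\|n-\tilde n\|_{L^2}^2$, and Gronwall's lemma concludes.
\end{proof}

\section{The Lieb--Liniger gas}\label{sec:LL}

We return to \eqref{LL}. We assume that $c$ and $V$ are smooth on $\R_+\times\R$, and that for each $t_*$ there is $C_0$ such that, on $[0,t_*]\times\R$,
\begin{equation}
C_0^{-1}\le c\le C_0,\qquad|\p_tc|+|\p_yc|\le C_0,\qquad|\p_yV|\le C_0(1+|y|).\tag{$\mathbf A_3$}\label{A3}
\end{equation}
This allows harmonic traps. States and weak solutions are defined as in Definition~\ref{def}, with the kernel $T_{c(t,y)}$.

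\subsection{Reduction to a fixed kernel}

At fixed $(t,y)$ we have $cf=\cL_\varrho\lambda$. We also have
\[
(1+\cL_\varrho)(\lambda u)=\lambda(1+\cL_\varrho)u+c\Lambda=\lambda^2+c\Lambda .
\]
Hence
\begin{equation}\label{F}
F=-\p_yV+\frac{\p_tc}c(\lambda-u)+\frac{\p_yc}c\big(\lambda u-(\lambda^2)^\eff\big).
\end{equation}

\begin{lemma}\label{lem:red}
Let $x=\chi(t,y)=\int_0^yc(t,y')\,dy'$, $\theta=\lambda/c$ and $\rho_t(x,\theta)=\varrho_t(y,\lambda)$. This change of variables preserves area and occupation functions. It transforms \eqref{LL} into \eqref{GHD} with
\[
T=T_1,\qquad E=\tfrac12c^2\theta^2+\p_t\chi\,\theta+V,
\]
and these data satisfy \eqref{A1} and \eqref{A2}.
\end{lemma}

\begin{proof}
The Jacobian is $1$, and $T_c(\lambda-\mu)\,d\mu=T_1(\theta-\alpha)\,d\alpha$ for $\mu=c\alpha$. So $n$ and the operation $g\mapsto g^\eff$ are unchanged. By \eqref{F}, the field $(u,F)$ becomes
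\begin{align*}
\dot x&=\p_t\chi+cu=\p_t\chi+c^2\theta^\eff,\\
\dot\theta&=\frac Fc-\frac\lambda{c^2}(\p_tc+u\,\p_yc)=-\frac{\p_yV}c-\frac{\p_tc}c\,\theta^\eff-\p_yc\,(\theta^2)^\eff .
\end{align*}
Since $\p_x=c^{-1}\p_y$ at fixed $\theta$, these are $(\p_\theta E)^\eff$ and $-(\p_xE)^\eff$.
\end{proof}

\subsection{A bound on the support}

\begin{proposition}\label{prop:supp}
Assume \eqref{A3}, and let $\varrho_0$ be a state and $t_*>0$. There is $R$ such that every weak solution on an interval $[0,t_1]\subset[0,t_*]$ starting from $\varrho_0$ is supported in $[-R,R]^2$. If $\p_tc=0$ and $V=0$, the bound on $|\lambda|$ does not depend on $t_*$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $C_0$, while $C_*$ may depend on the solution.

\textbf{Step 1: the barriers.} By Lemma~\ref{lem:eff}(i) and \eqref{F}, at each $(t,y)$,
\begin{gather*}
\int u\varrho\,d\lambda=\int\lambda\varrho\,d\lambda,\qquad\int\lambda\big(\lambda u-(\lambda^2)^\eff\big)\varrho\,d\lambda=0,\\
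\Big|\int\lambda F\varrho\,d\lambda\Big|\le C\int(1+y^2+\lambda^2)\varrho\,d\lambda .
\end{gather*}
Gronwall's lemma gives $\iint(1+y^2+\lambda^2)\varrho_t\le\mathfrak M$, where $\mathfrak M$ depends only on $\varrho_0$, $C_0$ and $t_*$. Define
\begin{gather*}
H_+(t,y)=\int_{-\infty}^y\!\int(1+\mu^2)\varrho\,d\mu\,dy',\qquad H_-(t,y)=\int_y^\infty\!\!\int(1+\mu^2)\varrho\,d\mu\,dy',\\
\Phi(t,y,\lambda)=\int(1+\mu^2)\big(u(\lambda)-u(\mu)\big)\varrho(\mu)\,d\mu .
\end{gather*}
The functions $H_\pm$ are Lipschitz, and the equation gives
\begin{equation}\label{H}
\big|(\p_t+u(\lambda)\p_y)H_\pm\mp\Phi(\lambda)\big|\le C\mathfrak M .
\end{equation}
Let $P(t)=P_0e^{Nt}$, with $P_0\ge1+\mathfrak M$ and $N\ge2$ to be chosen, and put $b_\pm=P+H_\pm$. Then $P\le b_\pm\le2P$.

\textbf{Step 2: the force at a barrier.} Fix $(t,y)$. Let $\varrho'=\varrho1_{[-b_-,b_+]}$, and let $u',F',\Phi'$ denote the quantities computed from $\varrho'$. The function $u'$ is increasing by Lemma~\ref{lem:eff}(ii). Since $(1+\lambda^2)T_c(\lambda-\mu)\le C(1+\mu^2)$,
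\[
0\le b_+-u'(b_+)=\int T_c(b_+-\mu)\big(u'(b_+)-u'(\mu)\big)\varrho'(\mu)\,d\mu\le CP^{-2}\,\Phi'(b_+).
\]
On $[-b_-,b_+]$ we have $|\mu(b_+-\mu)|\le2P(b_+-\mu)$. By positivity of $g\mapsto g^\eff$, the last bracket in \eqref{F}, computed from $\varrho'$ at $\lambda=b_+$, is thus at most $2P(b_+-u'(b_+))$ in absolute value. If $P_0$ is large in terms of $C_0$, we conclude that
\[
F'(b_+)\le|\p_yV|+\Phi'(b_+).
\]
Let $\mathfrak m(t,y)=\int(\varrho-\varrho')\,d\lambda$. The functions $F$ and $\Phi$ are Lipschitz in $\lambda$, and by Lemma~\ref{lem:eff}(i) they differ from $F'$ and $\Phi'$ by at most $C_*\mathfrak m$. So on the support of $\varrho$,
\begin{equation}\label{bar}
F(\lambda)-\Phi(\lambda)\le|\p_yV|+C_*(\lambda-b_++\mathfrak m)\qquad\text{if }\lambda>b_+ .
\end{equation}
Symmetrically, $\Phi(\lambda)-F(\lambda)\le|\p_yV|+C_*(-\lambda-b_-+\mathfrak m)$ if $\lambda<-b_-$.

\textbf{Step 3: nothing crosses the barriers.} Consider
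\[
\mathcal G(t)=\iint\big[(\lambda-b_+)_++(-\lambda-b_-)_++(|y|-P)_+\big]\varrho_t\,dy\,d\lambda .
\]
We take $P_0$ so large that $\mathcal G(0)=0$. Since $\varrho$ is bounded,
\[
\mathfrak m^2\le C_*\int\big[(\lambda-b_+)_++(-\lambda-b_-)_+\big]\varrho\,d\lambda .
\]
We also have $|\p_yV|\le C_0(1+P)+C_0(|y|-P)_+$. By \eqref{H}, \eqref{bar} and its symmetric version, the derivative of the first two terms of $\mathcal G$ is at most
\[
\big(C_0(1+P)+C\mathfrak M-NP\big)\int\mathfrak m\,dy+C_*\mathcal G .
\]
The first part is nonpositive if $N$ is large in terms of $C_0$. Since $\int u\varrho\,d\lambda=\int\lambda\varrho\,d\lambda$, the derivative of the third term is at most $\iint(|\lambda|-2P)_+\varrho\le\mathcal G$. Thus $\dot{\mathcal G}\le C_*\mathcal G$, and $\mathcal G=0$. The support therefore lies in $\{|y|\le P,\ |\lambda|\le2P\}$.

If $\p_tc=0$ and $V=0$, then $\iint(1+\lambda^2)\varrho_t$ is constant and the right side of \eqref{H} can be replaced by $0$. We take this constant for $\mathfrak M$, take $N=0$, and omit the third term of $\mathcal G$. The same argument gives $|\lambda|\le2P_0$.
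\end{proof}

\subsection{Global solutions without shocks}

\begin{theorem}\label{main}
Assume \eqref{A3}, and let $n_0:\R^2\to[0,1]$ be measurable and compactly supported.

(i) Equation \eqref{LL} has a weak solution on $\R_+$ with initial occupation function $n_0$.

(ii) Every weak solution is transported by a unique flow of $(u,F)$, in the sense of Theorem~\ref{thm:flow}, and $n$ is constant along this flow. In particular the entropy \eqref{YY} is conserved. If $n_0\in\{0,1\}$ almost everywhere, the same is true of $n_t$ for all $t$.

(iii) If some solution has a Lipschitz occupation function on $[0,t_*]$, it is the only weak solution on that interval with its initial value.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red}, the results of Sections~\ref{sec:ex} and \ref{sec:flow} apply to \eqref{LL}. Fix $t_*$. By Proposition~\ref{prop:supp}, any solution defined on part of $[0,t_*]$ stays in a fixed compact set. Theorem~\ref{thm:loc} therefore extends it by a fixed length of time, and finitely many extensions reach $t_*$. Repeating this on successive intervals proves (i). Statement (ii) is Theorem~\ref{thm:flow}, with $\Psi=1_{(0,1)}$ for the last claim. Statement (iii) is Proposition~\ref{prop:ws}.
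\end{proof}

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coer}]
Write
\[
\frac{v(\alpha)-v(\theta)}{\alpha-\theta}=\sqrt{v'(\theta)v'(\alpha)}\,\big(1+(\alpha-\theta)\,l(\theta,\alpha)\big),
\]
where $l$ is bounded in every $C^k(I^2)$. Extending $l$ to a smooth periodic function, we can expand $l=\sum l_{bb'}e^{ib\theta+ib'\alpha}$ with $\sum(1+|b|)(1+|b'|)|l_{bb'}|\le C$. Put $f=\sqrt{v'}\,w1_I$ and, for $\nu\ge1$,
\[
\|f\|_\nu^2=\frac1{2\pi}\int\frac{|\hat f(\xi)|^2}{\nu^2+\xi^2}\,d\xi .
\]
The Fourier transform of $e^{-\nu|z|}$ is $2\nu/(\nu^2+\xi^2)$. The Fourier transform of $ze^{-\nu|z|}$ has modulus at most $2/(\nu^2+\xi^2)$. Moreover $\|e^{ib\theta}f\|_\nu\le(1+|b|)\|f\|_\nu$. The quadratic form is therefore at least $(2\nu-C)\|f\|_\nu^2$, with $C$ independent of $\nu$. We fix $\nu$ large and use $\|w\|_*\le C\nu\|f\|_\nu$.
\end{proof}

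\begin{proof}[Proof of Lemma~\ref{lem:m}]
Let $h=2^{-j}$, $Z=\int_{x'}^x\sigma(y,\theta)\,dy$ and $e=h^{-1}\exp(-Z/h)$, so that $m_j=\int_{-\infty}^xe\,\rho(x')\,dx'$. By \eqref{sig}, $Z$ is Lipschitz and
\[
\p_tZ=(v\sigma)(x')-(v\sigma)(x)-\int_{x'}^x\p_\theta(a\sigma)\,dy .
\]
We differentiate $m_j$ in time, use \eqref{GHD}, and integrate by parts in $x'$. Since $\p_{x'}e=\sigma(x')e/h$, the two terms containing $(v\sigma\rho)(x')$ cancel. The terms containing $v(x)$ add up to $v(\sigma m_j-\rho)/h=-v\,\p_xm_j$. Thus, in distributions,
\begin{align*}
\p_tm_j+v\,\p_xm_j={}&-\p_\theta\int_{-\infty}^xe\,(a\rho)(x')\,dx'\\
&+\frac1h\int_{-\infty}^xe\,\rho(x')\Big[\int_{x'}^x\p_\theta(a\sigma)\,dy-a(x')\,\p_\theta Z\Big]dx' .
\end{align*}
The bracket is $O(x-x')$, and $e\le h^{-1}\exp(-(x-x')/h)$. So the right side is the $\theta$-derivative of a bounded function plus a bounded function, both supported in $I$. Its $H^{-1}$ norm is at most $C$.
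\end{proof}

\end{document}
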